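\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\uX}{\mathrm{X}}
\newcommand{\uY}{\mathrm{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=0pt}

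\begin{document}

\title{The non-linear sewing lemma: flows of the first Baire class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brault and Lejay proved that, in finite dimension and in short time, a Lipschitz almost flow with a bounded weight is close to a Borel flow. We show that on a locally compact space this holds for every almost flow and every time horizon. Moreover, the flow can be chosen of the first Baire class, jointly in the starting time, the starting point and the parameters. On an arbitrary complete metric space, a flow exists if and only if a solution starts from each point. These results are sharp. A continuous flow may fail to exist on the real line, and every infinite-dimensional Banach space carries a Lipschitz almost flow which has flows but no Borel flow. As an application, we obtain flows for equations driven by $p$-rough paths as soon as the regularity of the vector fields exceeds $p-1$.
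\end{abstract}

\section{Introduction}

\subsection{Motivations}

Consider a rough differential equation (RDE) in finite dimension,
\begin{equation}\label{eq:rde}
y_t=a+\int_s^t f(y_r)\vd\bx_r,
\end{equation}
driven by a $p$-rough path $\bx$ \cite{lyons}. Solutions exist when the regularity of $f$ exceeds $p-1$, and they are unique when it exceeds $p$ \cite{davie,FV}. Between these thresholds they may branch. One may still try to choose one solution $t\mapsto\psi_{t,s}(a)$ for each $(s,a)$ in such a way that $\psi_{t,s}\circ\psi_{s,r}=\psi_{t,r}$, with the best possible dependence on $(s,a)$.

A.~Brault and A.~Lejay \cite{BL1} set this problem in an abstract framework. The equation is replaced by an \emph{almost flow} $\phi$, such as an Euler scheme, and one looks for a flow in the \emph{galaxy} of $\phi$, that is, close to $\phi$ over short intervals. Their non-linear sewing lemma \cite[Theorem~2]{BL1} gives a flow made of Borel maps under four assumptions:
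\begin{itemize}[itemsep=0pt]
\item the state space is a finite-dimensional vector space;
\item the maps $\phi_{t,s}$ are Lipschitz, with a constant close to $1$;
\item the weight $N$ which controls the errors is bounded;
\item the time horizon is small.
\end{itemize}
For \eqref{eq:rde}, they deduce a flow when $p<3$ and $f$ has regularity $\lfloor p\rfloor$. The later works \cite{BL2,BL3,CM}, like the earlier one of I.~Bailleul \cite{bailleul}, deal mainly with conditions which make the flow unique, always or generically. To our knowledge, \cite[Theorem~2]{BL1} is still the reference result when uniqueness fails.

Its proof uses a selection theorem of J.E.~Cardona and L.~Kapitanski \cite{CK1,CK2}, which adapts an idea of N.V.~Krylov \cite{krylov}; see also \cite{CHNR,rehmeier}. One maximizes a sequence of real-valued functionals, one after the other, over the set of solutions. Compactness is needed for the maxima to be attained. Each step may raise the complexity of the selection, and the conclusion is Borel measurability.

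In this article, we keep the successive optimization but use functionals with \emph{discrete} values. Each of them records the first ball of a given list which contains the path at a given time. Their minima are attained without compactness, and when compactness is available the complexity does not increase from one step to the next. This is a version for flows of the choice of the leftmost branch of a tree, which underlies the Jankov--von Neumann theorem \cite[Section~18]{kechris}; it is also close to the proof of the low basis theorem \cite{JS}. Selections of the first Baire class are classical for upper semi-continuous set-valued maps \cite{JR}. The point here is to make them compatible with the flow property.

\subsection{Notations, definitions and concepts}

\subsubsection{Spaces and measurability}

Throughout, $(\uV,d)$ is a complete metric space, $T>0$ is arbitrary and $\TT:=[0,T]$. We write $\TT_2^+$ and $\TT_3^+$ for the sets of non-decreasing pairs and triples of $\TT$. The space $\cP:=\cC(\TT,\uV)$ carries the uniform distance. We fix a countable dense set $\DD\subset\TT$ containing $0$ and $T$. A \emph{step} of a finite set $\pi\subset\TT$ is an interval bounded by two consecutive points of $\pi$.

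A map between metric spaces is \emph{of the first Baire class} if the preimage of each open set is a countable union of closed sets. Such a map is Borel. If its target is separable, it is continuous at each point of a comeager set \cite[Section~24]{kechris}.

\subsubsection{Controls and remainders}

We follow \cite{BL1}. We fix a \emph{control} $\omega:\TT_2^+\to\RR_+$. This means that $\omega_{r,s}+\omega_{s,t}\le\omega_{r,t}$ on $\TT_3^+$ and that $\omega_{s,t}\to0$ uniformly as $t-s\to0$. We also fix a \emph{remainder}, that is, a continuous increasing function $\varpi:\RR_+\to\RR_+$ such that, for some $\varkappa\in(0,1)$,
\begin{equation}\label{eq:rem}
2\varpi(w/2)\le\varkappa\,\varpi(w)\quad\text{for all }w\ge0.
\end{equation}
In particular $\varpi(0)=0$. A \emph{weight} is any function $N:\uV\to[1,+\infty)$.

\subsubsection{Almost flows and galaxies}

We consider families $\phi=\{\phi_{t,s}\}_{(s,t)\in\TT_2^+}$ of maps from $\uV$ to $\uV$ such that $\phi_{t,t}$ is the identity. We write $\phi\in\cF(\uV)$ if $(s,t)\mapsto\phi_{t,s}(a)$ is continuous for each $a$. A family $\psi$ is a \emph{flow} if $\psi_{t,s}\circ\psi_{s,r}=\psi_{t,r}$ on $\TT_3^+$; no continuity is required. Its \emph{orbits} are the paths $t\mapsto\psi_{t,s}(a)$. A family $\psi$ is \emph{in the galaxy} of $\phi$ if, for some constant $C$,
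\[
d(\psi_{t,s}(a),\phi_{t,s}(a))\le CN(a)\varpi(\omega_{s,t})\quad\text{for all }(s,t)\in\TT_2^+,\ a\in\uV.
\]

In \cite{BL1}, the weight is $\gamma$-H\"older for some $\gamma\in(0,1]$, and $\phi\in\cF(\uV)$ is called an \emph{almost flow} if
\begin{align}
d(\phi_{t,s}(a),a)&\le\delta_TN(a),\label{eq:af1}\\
d(\phi_{t,s}(a),\phi_{t,s}(b))&\le(1+\delta_T)d(a,b)+\eta(\omega_{s,t})d(a,b)^\gamma,\label{eq:af2}\\
d(\phi_{t,s}\circ\phi_{s,r}(a),\phi_{t,r}(a))&\le N(a)\varpi(\omega_{r,t}).\label{eq:af3}
\end{align}
Here $\delta_T\to0$ as $T\to0$, and $\eta(\omega_{s,t})\le\delta_T\varpi(\omega_{s,t})^{1-\gamma}$. (The last inequality appears in \cite{BL1} multiplied by $\varpi(\omega_{s,t})^\gamma$, which is equivalent wherever $\omega_{s,t}>0$.) The almost flow is \emph{Lipschitz} if $\eta=0$ and $\gamma=1$.

\subsection{Summary of the main results}

We work with \emph{coarse almost flows} (Definition~\ref{def:coarse}). They include all the almost flows, but they need not be continuous in space and they obey no smallness condition.

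Our main result (Theorem~\ref{thm:main}) states that, if $\uV$ is separable and locally compact, the galaxy of every coarse almost flow contains a flow. The flow can be chosen so that its orbits are a function of the first Baire class of the starting time, of the starting point and of any parameter on which $\phi$ depends continuously. Thus the linear structure and the last three assumptions listed above are all removed, while the conclusion is strengthened.

Our second result (Theorem~\ref{thm:general}) needs no compactness. The galaxy contains a flow if and only if a solution in the sense of Davie starts from each point. If $\uV$ is separable, this flow can be chosen universally measurable.

Our third result (Theorem~\ref{thm:sharp}) shows that these statements are sharp, even for Lipschitz almost flows with a constant weight. The first Baire class cannot be replaced by continuity. In each infinite-dimensional Banach space, a galaxy may contain no flow, and it may also contain flows none of which is Borel.

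Finally, Corollary~\ref{cor:rde} gives a flow of the first Baire class for \eqref{eq:rde}, for every $p\ge1$ and every regularity of $f$ larger than $p-1$.

Our selection is not invariant under time translations. When $\phi$ is time-homogeneous, we do not know whether the flow can be chosen both time-homogeneous and of the first Baire class.

\subsection{Outline}

Section~\ref{sec:control} gives a uniform bound on numerical schemes and on solutions. The selection principle and the sewing lemma are proved in Section~\ref{sec:sewing}. Section~\ref{sec:sharp} contains the counter-examples, and Section~\ref{sec:appl} the applications.

\section{A uniform control over coarse almost flows}\label{sec:control}

\subsection{Definition of coarse almost flows}

\begin{definition}[Coarse almost flow]\label{def:coarse}
A family $\phi\in\cF(\uV)$ is a \emph{coarse almost flow} with constant $M\ge1$ if, for all $(r,s,t)\in\TT_3^+$ and $a,b\in\uV$,
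\begin{align}
d(\phi_{t,s}(b),\phi_{t,r}(a))&\le M\,d(b,\phi_{s,r}(a))+MN(a)\varpi(\omega_{r,t}),\label{eq:c1}\\
N(b)&\le M\,d(b,\phi_{s,r}(a))+MN(a).\label{eq:c2}
\end{align}
\end{definition}

With $r=s$, \eqref{eq:c1} says that $\phi_{t,s}$ is Lipschitz up to an error of the size of the remainder. A related condition, with a small constant, is used in \cite{BL3}. Condition \eqref{eq:c2} is void when $N$ is bounded.

\begin{proposition}\label{prop:coarse}
Every almost flow is a coarse almost flow.
\end{proposition}

\begin{proof}
For $x\ge0$ we have $\eta(\omega_{s,t})x^\gamma\le\delta_T\varpi(\omega_{s,t})^{1-\gamma}x^\gamma\le\delta_T(\varpi(\omega_{s,t})+x)$. With $x:=d(b,\phi_{s,r}(a))$, \eqref{eq:af2} and \eqref{eq:af3} give
\[
d(\phi_{t,s}(b),\phi_{t,r}(a))\le(1+2\delta_T)x+(1+\delta_T)N(a)\varpi(\omega_{r,t}).
\]
If $c$ is the H\"older constant of $N$, then \eqref{eq:af1} gives
\[
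N(b)\le N(a)+c(1+d(a,b))\le cx+(1+c+c\delta_T)N(a).\qedhere
\]
\end{proof}

For the rest of this section, $\phi$ is a coarse almost flow with constant $M$. For a map $y$ from a subset of $\TT$ to $\uV$ and for $u\le v$ in its domain, we set
\[
U_{u,v}:=d(y_v,\phi_{v,u}(y_u)).
\]

\begin{definition}[Schemes and D-solutions]
A map $y$ defined on a finite subset of $\TT$ is a \emph{scheme} if $U_{u,v}=0$ for each step $[u,v]$. A map $y$ defined on a compact interval is a \emph{D-solution}, or solution in the sense of Davie, if there is a constant $K$ such that $U_{u,v}\le K\varpi(\omega_{u,v})$ for all $u\le v$.
\end{definition}

Let $u=\tau_0\le\dots\le\tau_q=v$. We bound the distance between $\phi_{v,\tau_{i+1}}(y_{\tau_{i+1}})$ and $\phi_{v,\tau_i}(y_{\tau_i})$ by \eqref{eq:c1} and we sum over $i$. This gives the first of the next two inequalities, and the second is \eqref{eq:c2}:
\begin{align}
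U_{u,v}&\le M\sum_{i=0}^{q-1}\bigl(U_{\tau_i,\tau_{i+1}}+N(y_{\tau_i})\varpi(\omega_{u,v})\bigr),\label{eq:fan}\\
N(y_v)&\le M\bigl(U_{u,v}+N(y_u)\bigr).\label{eq:growth}
\end{align}

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item A D-solution is continuous, and $N$ is bounded along it.
\item If $y$ is a D-solution on $[r,s]$ and on $[s,T]$, then it is a D-solution on $[r,T]$.
\item The orbits of a flow $\psi$ in the galaxy of $\phi$ are D-solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $[u,v]$, the path $y$ stays within $K\varpi(\omega_{u,v})$ of the continuous path $\phi_{\cdot,u}(y_u)$. Hence its oscillation at each point is zero. The bound on $N$ follows from \eqref{eq:growth}.

(ii) For $u\le s\le v$, use (i) and \eqref{eq:fan} with the points $u,s,v$.

(iii) For $y_t:=\psi_{t,s}(a)$, the flow property gives $U_{u,v}\le CN(y_u)\varpi(\omega_{u,v})$. By \eqref{eq:growth} applied between $s$ and $u$, $N(y_u)$ is bounded.
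\end{proof}

\subsection{A uniform control on schemes and D-solutions}

\begin{theorem}\label{thm:control}
There is a constant $L$, which depends only on $M$, $\varpi$ and $\omega_{0,T}$, such that every scheme and every D-solution satisfies, for all $u\le v$ in its domain,
\[
U_{u,v}\le LN(y_u)\varpi(\omega_{u,v})\quad\text{and}\quad N(y_v)\le LN(y_u).
\]
\end{theorem}

Bounds of this type go back to A.M.~Davie \cite{davie}. For almost flows in short time, they are in \cite[Theorem~1]{BL1} and \cite{BL2,BL3}. These proofs cut an interval into two main parts. We cut it into many parts, and the factor $M$ is paid only once in \eqref{eq:fan}. This is why $M$ may be large.

\begin{lemma}\label{lem:split}
Let $\pi\subset\TT$ be finite with extreme points $u<v$, and let $m\ge1$ be an integer. There are points $u=\tau_0<\dots<\tau_q=v$ of $\pi$, with $q\le2m$, such that each $[\tau_i,\tau_{i+1}]$ is a step of $\pi$ or satisfies $\omega_{\tau_i,\tau_{i+1}}\le\omega_{u,v}/m$.
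\end{lemma}

\begin{proof}
Given $\tau_i<v$, let $\tau_{i+1}$ be the largest point of $\pi$ with the required property. Then $\omega_{\tau_i,\tau_{i+2}}>\omega_{u,v}/m$ whenever $i+2\le q$. If $q\ge2m$, summing over $i=0,2,\dots,2m-2$ contradicts super-additivity.
\end{proof}

We now fix $k\ge1$ such that $8M^2\varkappa^k\le1$, and we set $m:=2^k$ and $L_0:=8M^2m$. By \eqref{eq:rem}, $m\varpi(w/m)\le\varkappa^k\varpi(w)$.

\begin{lemma}\label{lem:contract}
Let $u=\tau_0<\dots<\tau_q=v$ with $q\le2m$, and let $w:=\omega_{u,v}$. Assume that $K\ge L_0$, that $K\varpi(w)\le1$, and that $U_{\tau_i,\tau_{i+1}}\le KN(y_{\tau_i})\varpi(w/m)$ for all $i<q$. Then
\[
U_{u,v}\le\tfrac12(K+L_0)N(y_u)\varpi(w).
\]
\end{lemma}

\begin{proof}
Assume that $N(y_{\tau_i})\le2MN(y_u)$ for all $i<j$, which is true for $j=1$. By \eqref{eq:fan},
\[
U_{u,\tau_j}\le4M^2mN(y_u)\bigl(K\varpi(w/m)+\varpi(w)\bigr)\le\tfrac12(K+L_0)N(y_u)\varpi(w)\le N(y_u).
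\]
Then \eqref{eq:growth} gives $N(y_{\tau_j})\le2MN(y_u)$. By induction, the display holds for $j=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Choose $w_*>0$ with $L_0\varpi(w_*)\le1$. We first prove that
\begin{equation}\label{eq:local}
U_{u,v}\le L_0N(y_u)\varpi(\omega_{u,v})
\end{equation}
whenever $w:=\omega_{u,v}\le w_*$.

For a scheme, we argue by induction on the number of steps in $[u,v]$. If $w=0$, then \eqref{eq:fan}, applied to all these steps, gives $U_{u,v}=0$. If $w>0$, we cut $[u,v]$ by Lemma~\ref{lem:split}. Each piece is either a step, on which $U$ vanishes, or has control at most $w/m<w$. In the second case it has fewer steps than $[u,v]$ and satisfies \eqref{eq:local}. Lemma~\ref{lem:contract} with $K=L_0$ concludes.

Let $y$ be a D-solution with constant $K\ge L_0$. If $w=0$, then $U_{u,v}=0$. If $w>0$, Lemma~\ref{lem:split} applied to a fine partition cuts $[u,v]$ into at most $2m$ pieces of control at most $w/m$. Choose $w_0\in(0,w_*]$ with $K\varpi(w_0)\le1$. Suppose that \eqref{eq:local} holds with some $K'\in[L_0,K]$ in place of $L_0$ for all pairs of control at most $w_0$; this is true for $K'=K$. By Lemma~\ref{lem:contract}, it then holds with $(K'+L_0)/2$. Iterating, we obtain \eqref{eq:local} for these pairs. Next, if \eqref{eq:local} holds for all pairs of control at most $w_1$, Lemma~\ref{lem:contract} with $K=L_0$ extends it to all pairs of control at most $\min(mw_1,w_*)$. After finitely many extensions, we reach $w_*$.

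Finally, let $m_*\ge1$ be an integer with $\omega_{0,T}\le m_*w_*$. By Lemma~\ref{lem:split}, any $[u,v]$ can be cut into at most $2m_*$ pieces, each of which is a step of the scheme or has control at most $w_*$. Each piece satisfies \eqref{eq:local} and $U_{\tau_i,\tau_{i+1}}\le N(y_{\tau_i})$. By \eqref{eq:growth}, $N(y_{\tau_i})\le(2M)^{2m_*}N(y_u)$ for all $i$. With \eqref{eq:fan}, the theorem follows for $L:=2m_*M(2M)^{2m_*}(L_0+1)$.
\end{proof}

\section{The non-linear sewing lemma}\label{sec:sewing}

\subsection{Statements}

We allow a parameter, which may stand for the driver and the vector fields of an RDE. A single coarse almost flow corresponds to the case where $\Theta$ is a point.

\begin{hypothesis}\label{hyp}
Let $\Theta$ be a metric space. For each $\theta\in\Theta$, let $\phi^\theta$ be a coarse almost flow for the same $N$, $\omega$ and $\varpi$, with a constant $M$ which is locally bounded in $\theta$. For each $a\in\uV$, the map $(\theta,s,t)\mapsto\phi^\theta_{t,s}(a)$ is continuous.
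\end{hypothesis}

\begin{notation}
We set $\uX:=\Theta\times\TT\times\uV$. For $\xi=(\theta,s,a)\in\uX$, we denote by $\cS(\xi)$ the set of the paths $y\in\cP$ which equal $a$ on $[0,s]$ and are D-solutions for $\phi^\theta$ on $[s,T]$.
\end{notation}

\begin{theorem}[Non-linear sewing lemma, locally compact spaces]\label{thm:main}
Assume Hypothesis~\ref{hyp}, and let $\uV$ be separable and locally compact. There are flows $\psi^\theta$, $\theta\in\Theta$, such that
\begin{equation}\label{eq:main}
d(\psi^\theta_{t,s}(a),\phi^\theta_{t,s}(a))\le LN(a)\varpi(\omega_{s,t})\quad\text{for all }(s,t)\in\TT_2^+,\ a\in\uV,
\end{equation}
where $L$ is the constant of Theorem~\ref{thm:control} for $\phi^\theta$, and such that the map
\[
\Psi:\uX\to\cP,\qquad\Psi_t(\theta,s,a):=\psi^\theta_{t\vee s,s}(a),
\]
is of the first Baire class.
\end{theorem}

\begin{remark}
Since $\cP$ is separable and the evaluation $\cP\times\TT\to\uV$ is continuous, the map $(\theta,s,t,a)\mapsto\psi^\theta_{t,s}(a)$ is of the first Baire class as well. Moreover, for \emph{each} $\theta$, the map $\Psi(\theta,\cdot,\cdot)$ is continuous at every point of a dense $G_\delta$ subset of $\TT\times\uV$.
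\end{remark}

\begin{theorem}[Non-linear sewing lemma, complete spaces]\label{thm:general}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item The galaxy of $\phi^\theta$ contains a flow if and only if $\cS(\theta,s,a)\ne\emptyset$ for all $(s,a)$. In this case, every D-solution on an interval $[s,T]$ is an orbit of a flow which satisfies \eqref{eq:main}.
\item Assume that $\uV$ and $\Theta$ are Polish and that no $\cS(\xi)$ is empty. Then the flows can be chosen so that $\Psi$ is measurable for the $\sigma$-algebra generated by the analytic sets. In particular, $\Psi$ is universally measurable.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:elem}(iii), the first part has the following consequence. An analogous equivalence for Fokker--Planck equations is in \cite{rehmeier}.

\begin{corollary}
The galaxy of a coarse almost flow contains exactly one flow if and only if exactly one D-solution starts from each $(s,a)$.
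\end{corollary}

\subsection{A selection principle}

The next definition is modelled on the integral funnels of \cite{CK2}, with compactness made optional. For two paths with $y_s=z_s$, we denote by $y\bowtie_sz$ the path equal to $y$ on $[0,s]$ and to $z$ on $[s,T]$.

\begin{definition}[Funnels]
A family $\{\cS(\xi)\}_{\xi\in\uX}$ of non-empty subsets of $\cP$ is a \emph{closed family of funnels} if the following conditions hold.
\begin{description}[itemsep=0pt]
\item[H1] Each $y\in\cS(\theta,s,a)$ equals $a$ on $[0,s]$.
\item[H2] If $y\in\cS(\theta,r,a)$ and $s\ge r$, then $y_{\cdot\vee s}\in\cS(\theta,s,y_s)$, and $y\bowtie_sz\in\cS(\theta,r,a)$ for every $z\in\cS(\theta,s,y_s)$.
\item[H3] If $\xi_n\to\xi$, $y^n\in\cS(\xi_n)$ and $y^n_t$ converges for each $t\in\DD$, then $y^n$ converges in $\cP$ to an element of $\cS(\xi)$.
\end{description}
The family is \emph{compact} if in addition:
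\begin{description}
\item[H4] If $\xi_n\to\xi$ and $y^n\in\cS(\xi_n)$, then a subsequence of $(y^n)$ converges in $\cP$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:select}
Let $\cS$ be a closed family of funnels, and let $z\in\cS(\xi_0)$ for some $\xi_0\in\uX$. There is a map $\Psi:\uX\to\cP$ such that $\Psi(\xi)\in\cS(\xi)$ for all $\xi$, $\Psi(\xi_0)=z$, and the formula $\psi^\theta_{t,s}(a):=\Psi_t(\theta,s,a)$ defines a flow for each $\theta$. Moreover:
\begin{enumerate}
\item if $\uV$ is separable and the family is compact, $\Psi$ is of the first Baire class;
\item if $\uV$ and $\Theta$ are Polish, $\Psi$ is measurable for the $\sigma$-algebra generated by the analytic sets.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an order on paths.} Let $(t_j)_{j\ge1}$ be a sequence in $\DD$ which takes each value of $\DD$ infinitely often. For each $j$, choose a dense family $(c_{j,\alpha})_{\alpha\in A}$ of points of $\uV$ whose first element is $z_{t_j}$. Here $A$ is a well-ordered set, and we take $A=\NN$ if $\uV$ is separable. Let $B_{j,\alpha}$ be the closed ball with center $c_{j,\alpha}$ and radius $1/j$. For $y\in\cP$, set
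\[
\Lambda_j(y):=\min\{\alpha\in A:\ y_{t_j}\in B_{j,\alpha}\}.
\]
Then
\begin{equation}\label{eq:digit}
\Lambda_j(y)=\Lambda_j(y')\quad\text{implies}\quad d(y_{t_j},y'_{t_j})\le2/j.
\end{equation}
Hence the sequence $(\Lambda_j(y))_{j\ge1}$ determines $y$. Comparing these sequences lexicographically defines a total order $\preceq$ on $\cP$, whose least element is $z$.

\emph{Step 2: each $\cS(\xi)$ has a least element.} Set $\cS_0:=\cS(\xi)$ and, inductively,
\[
\alpha_j:=\min_{\cS_{j-1}}\Lambda_j,\qquad\cS_j:=\{y\in\cS_{j-1}:\ \Lambda_j(y)=\alpha_j\}.
\]
These sets are not empty because $A$ is well-ordered. Pick $y^n\in\cS_n$. By \eqref{eq:digit}, $(y^n_t)_n$ is a Cauchy sequence for each $t\in\DD$. By H3, $y^n$ converges to some $y\in\cS(\xi)$. The balls being closed, $y_{t_j}\in B_{j,\alpha_j}$, so that $\Lambda_j(y)\le\alpha_j$ for all $j$. Therefore $y\in\cS_{j-1}$ implies $y\in\cS_j$. Thus $y$ belongs to every $\cS_j$ and is the least element of $\cS(\xi)$. We call it $\Psi(\xi)$. Clearly $\Psi(\xi_0)=z$.

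\emph{Step 3: the flow property.} For $r\le s$, set
\[
y:=\Psi(\theta,r,a),\qquad y':=y_{\cdot\vee s},\qquad x':=\Psi(\theta,s,y_s),\qquad x:=y\bowtie_sx'.
\]
By H2 and minimality, $y\preceq x$ and $x'\preceq y'$. If $t_j\le s$, then $\Lambda_j(x)=\Lambda_j(y)$ and $\Lambda_j(x')=\Lambda_j(y')$. If $t_j>s$, then $\Lambda_j(x)=\Lambda_j(x')$ and $\Lambda_j(y)=\Lambda_j(y')$. So $y\preceq x$ implies $y'\preceq x'$. Hence $x'=y'$, which is the flow property.

\emph{Step 4: level sets.} From now on $\uV$ is separable and $A=\NN$. Write $\Lambda^j:=(\Lambda_1,\dots,\Lambda_j)$ and order $\NN^j$ lexicographically. If $y^n\to y$ in $\cP$, then $y^n_{t_i}$ eventually avoids the finitely many closed balls $B_{i,\alpha}$ with $\alpha<\Lambda_i(y)$. Hence $\Lambda^j(y^n)\ge\Lambda^j(y)$ for large $n$. For $\nu\in\NN^j$, the sets $\{\Lambda^j\le\nu\}$ and $\{\Lambda^j<\nu\}$ are therefore closed in $\cP$.

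For $P\subset\cP$, set $\cS^-(P):=\{\xi:\ \cS(\xi)\cap P\ne\emptyset\}$. Since $\Psi(\xi)$ minimizes $\Lambda^j$ over $\cS(\xi)$,
\[
Z_\nu:=\{\xi:\ \Lambda^j(\Psi(\xi))=\nu\}=\cS^-(\{\Lambda^j\le\nu\})\setminus\cS^-(\{\Lambda^j<\nu\}).
\]
Let $P$ be closed. In case (i), $\cS^-(P)$ is closed by H3 and H4. Then $Z_\nu$ is a difference of closed sets, hence a countable union of closed sets. In case (ii), the graph of $\cS$ is closed in $\uX\times\cP$ by H3, so $\cS^-(P)$ is analytic. Then $Z_\nu$ is a difference of analytic sets.

\emph{Step 5: preimages of open sets.} Let $O\subset\cP$ be open. For $\nu\in\NN^j$, let $W_\nu$ be the interior of the set of all $\xi$ such that $\cS(\xi)\cap\{\Lambda^j=\nu\}\subset O$. We claim that
\begin{equation}\label{eq:preimage}
\Psi^{-1}(O)=\bigcup_{j\ge1}\bigcup_{\nu\in\NN^j}Z_\nu\cap W_\nu.
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $y:=\Psi(\xi)\in O$ and $\nu^j:=\Lambda^j(y)$, and suppose that $\xi\notin W_{\nu^j}$ for every $j$. Then there are $\xi_j\to\xi$ and $y^j\in\cS(\xi_j)\setminus O$ with $\Lambda^j(y^j)=\nu^j$. By \eqref{eq:digit}, $y^j_t\to y_t$ for each $t\in\DD$. By H3, $y^j\to y$ in $\cP$. This is impossible because $O$ is open. So \eqref{eq:preimage} holds. The union being countable, (i) and (ii) follow from Step~4.
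\end{proof}

\subsection{The funnels of D-solutions}

We return to the sets $\cS(\xi)$ of D-solutions, under Hypothesis~\ref{hyp}.

\begin{definition}[Approximating sequence]
A sequence $(y^n)$ in $\cP$ is an \emph{approximating sequence} for $\xi\in\uX$ if there are points $\xi_n=(\theta_n,s_n,a_n)\to\xi$, a constant $K$ and numbers $\epsilon_n\to0$ such that $y^n=a_n$ on $[0,s_n]$ and, for $s_n\le u\le v\le T$,
\[
N(y^n_u)\le K\quad\text{and}\quad d(y^n_v,\phi^{\theta_n}_{v,u}(y^n_u))\le K\varpi(\omega_{u,v})+\epsilon_n.
\]
\end{definition}

\begin{lemma}\label{lem:approx}
If $\xi_n\to\xi$ and $y^n\in\cS(\xi_n)$, then $(y^n)$ is an approximating sequence for $\xi$. Moreover, every $\xi\in\uX$ has an approximating sequence.
\end{lemma}

\begin{proof}
One constant $M$ is valid for all the $\theta_n$, and $N(a_n)$ is bounded by \eqref{eq:c2} with $r=s$. The first assertion thus follows from Theorem~\ref{thm:control}.

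For the second, let $\xi=(\theta,s,a)$ and let $\pi=\{\tau_i\}$ be a partition of $[s,T]$. Define $y\in\cP$ by $y=a$ on $[0,s]$ and $y_t:=\phi^\theta_{t,\tau_i}(y_{\tau_i})$ on $[\tau_i,\tau_{i+1}]$. For each $v\ge s$, the restriction of $y$ to $(\pi\cap[s,v])\cup\{v\}$ is a scheme. By Theorem~\ref{thm:control}, $N(y_v)\le LN(a)$, and $U_{u,v}\le L^2N(a)\varpi(\omega_{u,v})$ when $u\in\pi$. If $u$ and $v$ lie in the same step, \eqref{eq:c1} gives
\[
U_{u,v}\le\epsilon_\pi:=MLN(a)\max_i\varpi(\omega_{\tau_i,\tau_{i+1}}).
\]
If $\tau_i\le u\le\tau_{i+1}\le v$, then \eqref{eq:fan} with the points $u,\tau_{i+1},v$ gives
\[
U_{u,v}\le M\epsilon_\pi+M(L^2+2L)N(a)\varpi(\omega_{u,v}).
\]
It remains to take a sequence of partitions whose mesh tends to $0$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $(y^n)$ be an approximating sequence for $\xi$.
\begin{enumerate}
\item If $y^n_t$ converges for each $t\in\DD$, then $y^n$ converges in $\cP$ to an element of $\cS(\xi)$.
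\item If $\uV$ is locally compact, a subsequence converges in $\cP$ to an element of $\cS(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=(\theta,s,a)$, and let $M$ be valid for all the $\theta_n$. For $(u,v)\in\TT_2^+$, set
\[
\bar\phi_{v,u}:=\phi^\theta_{v\vee s,u\vee s}\quad\text{and}\quad\bar\phi^n_{v,u}:=\phi^{\theta_n}_{v\vee s_n,u\vee s_n}.
\]
Since $y^n$ is constant on $[0,s_n]$, we have $d(y^n_v,\bar\phi^n_{v,u}(y^n_u))\le K\varpi(\omega_{u,v})+\epsilon_n$ on the whole of $\TT_2^+$. For $b\in\uV$, \eqref{eq:c1} with $r=s$ gives
\[
d(\bar\phi^n_{v,u}(b),\bar\phi^n_{v,u}(y^n_u))\le Md(b,y^n_u)+MK\varpi(\omega_{u,v}).
\]
By Hypothesis~\ref{hyp} and the compactness of $\TT_2^+$, $\bar\phi^n_{v,u}(b)\to\bar\phi_{v,u}(b)$ uniformly in $(u,v)$. With $K':=(M+1)K$, we obtain
\begin{equation}\label{eq:key}
d(y^n_v,\bar\phi_{v,u}(b))\le Md(y^n_u,b)+K'\varpi(\omega_{u,v})+\epsilon_n(b),
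\end{equation}
where $\epsilon_n(b)$ does not depend on $(u,v)$ and tends to $0$ for each $b$.

(i) Given $\epsilon>0$, choose $0=u_0<\dots<u_q=T$ in $\DD$ with $K'\varpi(\omega_{u_i,u_{i+1}})\le\epsilon$. Apply \eqref{eq:key} with $u=u_i$, $v\in[u_i,u_{i+1}]$ and $b=\lim_ny^n_{u_i}$. This gives
\[
\limsup_{n,n'\to\infty}\ \sup_{v\in\TT}d(y^n_v,y^{n'}_v)\le2\epsilon.
\]
So $y^n$ converges uniformly to some $y\in\cP$, which equals $a$ on $[0,s]$. Taking $b=y_u$ in \eqref{eq:key} and letting $n\to\infty$ shows that $y$ is a D-solution on $[s,T]$.

(ii) By (i) and a diagonal extraction, it suffices to show that $A_t:=\{y^n_t:n\in\NN\}$ is relatively compact for each $t$. This holds for $t=0$. We use the following consequence of \eqref{eq:key}. If $A_u$ is covered by balls of radius $\rho$ centered at $b_1,\dots,b_q$, then for all large $n$ and all $v\ge u$,
\begin{equation}\label{eq:net}
\min_id(y^n_v,\bar\phi_{v,u}(b_i))\le(M+1)\rho+K'\varpi(\omega_{u,v}).
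\end{equation}

Let $u^*$ be the supremum of the times $t$ such that $A_u$ is relatively compact for all $u\le t$. If $u^*>0$, apply \eqref{eq:net} with $v=u^*$, with $u<u^*$ close to $u^*$ and with $\rho$ small. This shows that $A_{u^*}$ is totally bounded. As $\uV$ is complete, $A_{u^*}$ is relatively compact in all cases.

Suppose that $u^*<T$. By local compactness, the closed $\beta$-neighborhood of $A_{u^*}$ is compact for some $\beta>0$. Apply \eqref{eq:net} with $u=u^*$, $\rho=\beta/(2M+2)$ and centers $b_i\in A_{u^*}$. For all $v>u^*$ close enough to $u^*$,
\[
K'\varpi(\omega_{u^*,v})+\max_id(\bar\phi_{v,u^*}(b_i),b_i)\le\beta/2.
\]
For such $v$, all but finitely many of the $y^n_v$ lie in that compact neighborhood. This contradicts the definition of $u^*$. Hence $u^*=T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
The sets $\cS(\xi)$ satisfy H1 by definition, H2 by Lemma~\ref{lem:elem}(ii), and H3 by Lemmas~\ref{lem:approx} and~\ref{lem:conv}(i). If none of them is empty, Proposition~\ref{prop:select} gives flows whose orbits are D-solutions, one of which may be prescribed. These flows satisfy \eqref{eq:main} by Theorem~\ref{thm:control}. Applying this with $\Theta$ replaced by $\{\theta\}$, and using Lemma~\ref{lem:elem}(iii) for the converse, we obtain Theorem~\ref{thm:general}(i). Theorem~\ref{thm:general}(ii) follows from Proposition~\ref{prop:select}(ii).

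If $\uV$ is locally compact, Lemmas~\ref{lem:approx} and~\ref{lem:conv}(ii) show that no $\cS(\xi)$ is empty and that H4 holds. Theorem~\ref{thm:main} then follows from Proposition~\ref{prop:select}(i).
\end{proof}

\section{Counter-examples}\label{sec:sharp}

In this section, $\uV$ is a real Banach space, $T\in(0,1]$ is arbitrary, $\omega_{s,t}=t-s$ and $\varpi(w)=w^{3/2}$.

\begin{theorem}\label{thm:sharp}
There are Lipschitz almost flows with a constant weight which have the following properties.
\begin{enumerate}
\item On $\uV=\RR$: for each flow $\psi$ in the galaxy and each $t>0$, both $a\mapsto\psi_{t,0}(a)$ and $s\mapsto\psi_{t,s}(0)$ are discontinuous at $0$.
\item On any infinite-dimensional $\uV$: the galaxy contains no flow.
\item On any infinite-dimensional $\uV$: the galaxy contains flows, but no flow $\psi$ such that all the maps $\psi_{t,0}$ are Borel.
\end{enumerate}
\end{theorem}

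\begin{remark}
The flow of \cite[Theorem~2]{BL1} is stated to belong to $\cF(\uV)$, although the authors also warn that flows may be discontinuous. By (i), only the continuity in the final time can be retained.
\end{remark}

\begin{remark}
Part (ii) confirms a remark of \cite{BL1}. It is a version for Lipschitz almost flows of the failure of Peano's theorem in infinite dimension \cite{dieudonne,yorke,godunov}. Vector fields which are self-similar near $t=0$, like the one below, are used for that purpose in \cite{shkarin,HJ}. We know of no earlier example of type (iii).
\end{remark}

\subsection{Almost flows from singular differential equations}

Let $F:(0,1]\times\uV\to\uV$ be strongly measurable in time and satisfy, for some $c\ge1$,
\begin{equation}\label{eq:F}
|F(t,a)|\le ct^2\quad\text{and}\quad|F(t,a)-F(t,b)|\le ct^{-2}|a-b|.
\end{equation}
We consider the equation $y'=F(t,y)$ in integral form. By the Cauchy--Lipschitz theorem, exactly one solution on $(0,1]$ passes through each $(s,a)$ with $s>0$.

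\begin{lemma}\label{lem:ode}
The family
\[
\phi_{t,s}(a):=a+\int_s^tF(r,a)\mathbf 1_{\{r^4\ge t-s\}}\vd r
\]
is a Lipschitz almost flow with a constant weight. Its D-solutions are the solutions of $y'=F(t,y)$.
\end{lemma}

\begin{proof}
Dominated convergence gives $\phi\in\cF(\uV)$. With $h:=t-s$, the map $\phi_{t,s}-\mathrm{Id}$ is bounded by $ch$ and is $c\sqrt h$-Lipschitz. So \eqref{eq:af1} and \eqref{eq:af2} hold with $\delta_T=c\sqrt T$ and $\eta=0$. Besides, \eqref{eq:F} implies
\begin{equation}\label{eq:holder}
\Bigl|\phi_{t,s}(a)-a-\int_s^tF(r,a)\vd r\Bigr|\le ch^{3/2},\qquad|F(r,a)-F(r,b)|\le2c|a-b|^{1/2}.
\end{equation}
Using the first bound three times, we get
\begin{align*}
|\phi_{t,s}\circ\phi_{s,r}(a)-\phi_{t,r}(a)|
&\le\int_s^t|F(u,\phi_{s,r}(a))-F(u,a)|\vd u+3c(t-r)^{3/2}\\
&\le(2c^{3/2}+3c)(t-r)^{3/2}.
\end{align*}
This is \eqref{eq:af3} with a constant weight.

Solutions and D-solutions are both Lipschitz paths. For a Lipschitz path $y$, \eqref{eq:holder} gives
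\[
y_t-\phi_{t,s}(y_s)=y_t-y_s-\int_s^tF(r,y_r)\vd r+O\bigl((t-s)^{3/2}\bigr).
\]
The expression $y_t-y_s-\int_s^tF(r,y_r)\vd r$ is additive in the interval $[s,t]$, so it is $O((t-s)^{3/2})$ if and only if it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\Pi$ be the projection of $\RR$ onto $[-1,1]$, and set
\[
F(t,a):=3t^2\,\Pi(a/t^3)+\tfrac12t^2\cos(\ln t).
\]
This field satisfies \eqref{eq:F}. For $|\lambda|\le1$, the path $y^\lambda_t:=\frac12t^3(\lambda+\sin(\ln t))$ is a solution starting from $(0,0)$. Let $\psi$ be a flow in the galaxy. Its orbits are solutions, by Lemmas~\ref{lem:elem}(iii) and~\ref{lem:ode}. Distinct solutions do not meet at positive times. Hence, for $a>0$,
\[
\psi_{t,0}(a)-\psi_{t,0}(-a)\ge y^1_t-y^{-1}_t=t^3.
\]
For $s>0$, uniqueness gives $\psi_{t,s}(0)=\frac12t^3(\sin(\ln t)-\sin(\ln s))$, which has no limit as $s\to0$.
\end{proof}

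\subsection{The infinite-dimensional case}

Let $\uV$ be infinite-dimensional. Up to the value of $c$, \eqref{eq:F} is unaffected by passing to an equivalent norm. We may thus write $\uV=\RR\times\uY$, where $\uY$ is a closed hyperplane, with the norm $|x|+|w|$. By Mazur's theorem \cite[Theorem~1.a.5]{LT}, $\uY$ contains a basic sequence $(e_n)_{n\ge0}$ of unit vectors. Let $E_n$ be the closed span of $\{e_k:k\ge n\}$, and let $B_n$ be the closed unit ball of $E_n$.

Let $\Gamma$ be a closed subset, possibly empty, of $\RR\times\{z\in\uY:|z|=1\}$. For $t\in I_n:=(2^{-n-1},2^{-n}]$, define
\begin{align*}
\chi(t,x,z)&:=\Bigl(1-\frac1t\dist\bigl((x,z),\,\Gamma\cup(\RR\times B_n)\bigr)\Bigr)_+,\\
G(t,x,w)&:=t^2\bigl(3\chi(t,x,z)\,z+(1-|z|)_+\,e_n\bigr),\quad\text{where }z=w/t^3.
\end{align*}
The function $\chi(t,\cdot,\cdot)$ is $t^{-1}$-Lipschitz and vanishes for $|z|\ge1+t$. So $\chi z$ is bounded by $2$ and is $3t^{-1}$-Lipschitz in $(x,z)$. Therefore $F(t,(x,w)):=(0,G(t,x,w))$ satisfies \eqref{eq:F} with $c=10$.

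\begin{lemma}\label{lem:gamma}
Let $x\in\RR$. If $(x,\zeta)\in\Gamma$, then $w_t=t^3\zeta$ solves $w'=G(t,x,w)$. Conversely, let $w$ be a solution on $[0,T]$ with $w_0=0$. Then $w_t/t^3$ converges, as $t\to0$, to a point $\zeta$ such that $(x,\zeta)\in\Gamma$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, set $z_t:=w_t/t^3$ and $\chi_t:=\chi(t,x,z_t)$. In the interior of $I_n$,
\begin{equation}\label{eq:z}
tz_t'=-3(1-\chi_t)z_t+(1-|z_t|)_+\,e_n.
\end{equation}

\emph{We have $|z_t|\le1$ for all $t$.} Suppose that $|z_{t_0}|=1+\beta$ with $\beta>0$. By \eqref{eq:z}, $|z|$ is non-increasing on every interval where it exceeds $1$. Hence $|z_t|\ge1+\beta$ for all $t\le t_0$. For $t\le\min(t_0,\beta)$, this gives $G(t,x,w_t)=0$. So $w_t=0$ for these times, a contradiction.

\emph{There are $k$ and $t_0\le2^{-k}$ such that $z_{t_0}\notin E_k$.} Otherwise, $z_t\in B_n$ for $t\in I_n$, so that $\chi_t=1$ and $tz_t'=(1-|z_t|)e_n$. For $n\ge n_0$, where $2^{-n_0}\le T$, we then have
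\[
z_{2^{-n}}=c_ne_n+z_{2^{-n-1}}\quad\text{with}\quad c_n:=\int_{I_n}(1-|z_t|)\frac{\mathrm dt}t\quad\text{and}\quad z_{2^{-n-1}}\in E_{n+1}.
\]
Thus the $c_n$ are the coordinates of $z_{2^{-n_0}}$ in the basis $(e_n)_{n\ge n_0}$, and the $z_{2^{-n}}$ are the tails of its expansion. Both tend to $0$. For $t\in I_n$, $|z_t|\le c_n+|z_{2^{-n-1}}|$, so $z_t\to0$ as $t\to0$. But then $c_n\to\ln2$, a contradiction.

\emph{Conclusion.} Let $\rho_t:=\dist(z_t,E_k)$, which is the norm of $z_t$ in $\uY/E_k$. For $t\le t_0$, the last term of \eqref{eq:z} lies in $E_k$. Hence
\[
1\ge\rho_t=\rho_{t_0}\exp\Bigl(3\int_t^{t_0}(1-\chi_r)\frac{\mathrm dr}r\Bigr).
\]
Since $\rho_{t_0}>0$, the function $(1-\chi_t)/t$ is integrable near $0$. For $t\le\min(t_0,\rho_{t_0})$ with $t\in I_n$, the point $(x,z_t)$ is at distance at least $\rho_t\ge t$ from $\RR\times B_n$. Therefore
\begin{equation}\label{eq:chi}
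1-\chi_t\ge\min\bigl\{1,\dist((x,z_t),\Gamma)\bigr\}\ge1-|z_t|,
\end{equation}
with the convention $\dist(\cdot,\emptyset)=+\infty$. By \eqref{eq:z} and \eqref{eq:chi}, $|z_t'|\le4(1-\chi_t)/t$. So $z_t$ has a limit $\zeta$ as $t\to0$. The middle term of \eqref{eq:chi} then has a limit too, and it is integrable against $\mathrm dt/t$. Its limit must be $0$, which means that $(x,\zeta)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) and (iii)]
Let $\phi$ be the almost flow associated with $F$ by Lemma~\ref{lem:ode}.

For (ii), take $\Gamma=\emptyset$. By Lemma~\ref{lem:gamma}, no D-solution starts from the origin at time $0$. By Lemma~\ref{lem:elem}(iii), the galaxy contains no flow.

For (iii), we use three classical facts \cite[Sections~7, 14 and~35]{kechris}.
\begin{itemize}[itemsep=0pt]
\item A Polish space which is not $\sigma$-compact contains a closed copy of $\NN^\NN$ (Hurewicz).
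\item Every analytic subset of $\RR$ is the projection of a closed subset of $\RR\times\NN^\NN$.
\item There are two disjoint co-analytic subsets of $\RR$ which no Borel set separates (Novikov).
\end{itemize}
Taking complements in the third fact, we get analytic sets $A_0,A_1$ with $A_0\cup A_1=\RR$ such that no Borel set $A$ satisfies both $A\subset A_0$ and $\RR\setminus A\subset A_1$. The unit sphere of $E_0$ is Polish, and it is not $\sigma$-compact since $E_0$ is an infinite-dimensional Banach space. So it contains a closed copy of $\NN^\NN$, and therefore two disjoint closed copies $\Sigma_0,\Sigma_1$. Choose closed sets $\Gamma_i\subset\RR\times\Sigma_i$ whose projections on $\RR$ are the $A_i$, and set $\Gamma:=\Gamma_0\cup\Gamma_1$.

A solution starts from each $(s,(x,w))$. For $s>0$, this is the Cauchy--Lipschitz theorem. For $s=0$ and $w\ne0$, the constant path is a solution as long as $2t^3\le|w|$, and it extends to $[0,T]$. For $s=0$ and $w=0$, we use Lemma~\ref{lem:gamma} and the fact that $\Gamma$ projects onto $\RR$. By Theorem~\ref{thm:general}, the galaxy contains a flow.

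Suppose that it contains a flow $\psi$ such that all the $\psi_{t,0}$ are Borel. Write $\psi_{t,0}(x,0)=(x,w_t(x))$. By Lemma~\ref{lem:gamma}, $\zeta(x):=\lim_n8^nw_{2^{-n}}(x)$ exists and $(x,\zeta(x))\in\Gamma$. The map $\zeta$ is Borel as a pointwise limit of Borel maps. Then $A:=\zeta^{-1}(\Sigma_0)$ is a Borel set with $A\subset A_0$ and $\RR\setminus A\subset A_1$, a contradiction.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} together identify the Banach spaces in which the non-linear sewing lemma holds.

\begin{corollary}
For a Banach space $\uV$, the following statements are equivalent.
\begin{enumerate}
\item $\uV$ is finite-dimensional.
\item The galaxy of each coarse almost flow contains a flow of the first Baire class.
\item The galaxy of each Lipschitz almost flow contains a flow.
\item If the galaxy of a Lipschitz almost flow contains a flow, it contains a Borel flow.
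\end{enumerate}
\end{corollary}

\section{Applications}\label{sec:appl}

In this section, $\uV$ is a finite-dimensional vector space.

\subsection{Ordinary differential equations}

Proposition~\ref{prop:select} can be used without any almost flow. Let $F:\TT\times\uV\to\uV$ be bounded and continuous. By the theorems of Peano and Ascoli, the solutions of $y'=F(t,y)$ form a compact family of funnels. This equation therefore has a flow of the first Baire class, where \cite{CK2} gives a Borel one.

\subsection{Rough differential equations}

Let $p\ge1$ and $n:=\lfloor p\rfloor$, and let $\gamma\in(0,1]$ satisfy $n+\gamma>p$. Let $f=(f_1,\dots,f_\ell)$ be vector fields on $\uV$ of class $\cC_{\mathrm b}^{n-1+\gamma}$. This means that their derivatives of order $0,\dots,n-1$ are bounded and that those of order $n-1$ are $\gamma$-H\"older. For words $I$ in the letters $1,\dots,\ell$ of length $|I|\le n$, define $f_I$ inductively by $f_{iI}:=\mathrm df_I\cdot f_i$. All the $f_I$ are bounded. They are $\cC^1$ and Lipschitz when $|I|<n$, and $\gamma$-H\"older when $|I|=n$.

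Let $\bx$ be a weakly geometric $p$-rough path controlled by $\omega$ \cite{FV}. Thus $\bx_{s,t}$ belongs to the free nilpotent group $G^n(\RR^\ell)$, it satisfies $\bx_{r,s}\otimes\bx_{s,t}=\bx_{r,t}$, and
\[
\|\bx\|:=\inf\bigl\{C:\ |\bx^I_{s,t}|\le C\omega_{s,t}^{|I|/p}\text{ for }(s,t)\in\TT_2^+,\ 1\le|I|\le n\bigr\}<+\infty.
\]
Let $\Theta$ be the set of all such pairs $\theta=(\bx,f)$, with the distance $\|\bx-\bx'\|+\|f-f'\|_{\cC_{\mathrm b}^{n-1+\gamma}}$. We set $N:=1$, $\varpi(w):=w^{(n+\gamma)/p}$ and
\[
\phi^\theta_{t,s}(a):=a+\sum_{1\le|I|\le n}f_I(a)\,\bx^I_{s,t}.
\]
The D-solutions of $\phi^\theta$ are the solutions of \eqref{eq:rde} in the sense of Davie.

\begin{proposition}\label{prop:rde}
The family $\{\phi^\theta\}_{\theta\in\Theta}$ satisfies Hypothesis~\ref{hyp}.
\end{proposition}

\begin{proof}
The continuity in $(\theta,s,t)$ is clear, and \eqref{eq:c2} is void. Below, $C$ denotes constants which are bounded on bounded subsets of $\Theta$, and we omit $\theta$.

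For $w,x\ge0$, distinguishing the cases $x\le w^{1/p}$ and $x>w^{1/p}$ shows that $w^{n/p}x^\gamma\le\varpi(w)+w^{(n-1+\gamma)/p}x$. Hence
\begin{equation}\label{eq:rdelip}
|\phi_{t,s}(b)-\phi_{t,s}(b')|\le C|b-b'|+C\varpi(\omega_{s,t}).
\end{equation}

We now use the geodesic approximations of P.~Friz and N.~Victoir \cite[Chapter~10]{FV}. Let $z:[0,1]\to\RR^\ell$ be a Lipschitz path of length $\lambda$, with iterated integrals $S^I(z)$. Let $y$ be any solution of $\mathrm dy=\sum_if_i(y)\vd z^i$ with $y_0=a$; one exists by Peano's theorem. Iterating the chain rule gives
\[
y_1-a-\sum_{1\le|I|\le n}f_I(a)S^I(z)=\sum_{|I|=n}\int_{r_1<\dots<r_n}\bigl(f_I(y_{r_1})-f_I(a)\bigr)\vd z^{i_1}_{r_1}\cdots\mathrm dz^{i_n}_{r_n}.
\]
The right-hand side is bounded by $C\lambda^{n+\gamma}$.

By Chow's theorem and the equivalence of homogeneous norms \cite[Chapter~7]{FV}, each $\bx_{s,t}$ is the step-$n$ signature of a Lipschitz path of length at most $C\omega_{s,t}^{1/p}$. Let $(r,s,t)\in\TT_3^+$. Solve the equation along such a path for $\bx_{r,s}$, from $a$ to a point $a'$. Continue along such a path for $\bx_{s,t}$, from $a'$ to a point $a''$. The concatenation of the two paths has signature $\bx_{r,t}$. The estimate above, used three times, gives
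\[
|a'-\phi_{s,r}(a)|+|a''-\phi_{t,s}(a')|+|a''-\phi_{t,r}(a)|\le C\varpi(\omega_{r,t}).
\]
With \eqref{eq:rdelip}, we get for each $b\in\uV$
\[
|\phi_{t,s}(b)-\phi_{t,r}(a)|\le C|b-a'|+C\varpi(\omega_{r,t})\le C|b-\phi_{s,r}(a)|+C\varpi(\omega_{r,t}),
\]
which is \eqref{eq:c1}.
\end{proof}

Theorem~\ref{thm:main} now applies.

\begin{corollary}\label{cor:rde}
Let $p\ge1$, and consider vector fields of class $\cC_{\mathrm b}^{n-1+\gamma}$ with $n-1+\gamma>p-1$. For each $(\bx,f)\in\Theta$, there is a flow $\psi^{\bx,f}$ on $[0,T]$ whose orbits solve \eqref{eq:rde}. These flows can be chosen so that $(\bx,f,s,t,a)\mapsto\psi^{\bx,f}_{t,s}(a)$ is of the first Baire class.
\end{corollary}

\begin{remark}
The threshold is sharp for $1<p<2$ and $2<p<3$: in these ranges, \eqref{eq:rde} may have no solution when $f$ is of class $\cC^{p-1}$ \cite[Examples~3 and~4]{davie}.
\end{remark}

\begin{remark}
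The Euler schemes are shown in \cite[Section~6.4]{BL1} to be almost flows in two further cases: for $p<2$ with an unbounded H\"older field, and for $2\le p<3$ with a rough path which need not be geometric. By Proposition~\ref{prop:coarse} and Theorem~\ref{thm:main}, their galaxies also contain flows of the first Baire class.
\end{remark}

\end{document}
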